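\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,mathptmx}
\usepackage{amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\nx}{\mathrm{next}}
\providecommand{\keywords}[1]{\textbf{\textit{Index terms---}} #1}

\begin{document}

\title{Noncomputability of Minimal Communication in Decentralized Supervisory Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local supervisors that cannot achieve a specification on their own may report occurrences of events to each other. The minimal communication problem asks for a policy that makes the specification coobservable and from which no set of messages can be removed. The known algorithms for this problem restrict the cycles of the plant or the memory of the policies. We show that the unrestricted problem has no algorithmic solution. There is a finite plant with two supervisors for which minimal policies exist, but none of them is computable. This holds for both two-way and one-way communication. It is undecidable whether a given finite-state policy is minimal and whether a finite-state minimal policy exists. The least achievable message rate cannot be approximated within any constant factor, even if only finite-state policies are admitted. In contrast, if one supervisor observes all observable events, a finite-state minimal policy can be computed whenever the problem has a solution.

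\keywords{Discrete-event systems, Decentralized supervisory control, Coobservability, Minimal communication, Undecidability}
\end{abstract}

\section{Introduction}
In the theory of Ramadge and Wonham~\cite{RW87}, a plant is a finite automaton, and a supervisor keeps it within a specification by disabling events. If the task is shared by several supervisors with partial views of the plant, the specification is achievable exactly when it is controllable and coobservable~\cite{RW92}. When coobservability fails, the supervisors may communicate. Messages are costly, and so one wants to know what must be sent, when, and to whom~\cite{BL00,WvS96}. Van Schuppen~\cite{vS04} contributed this question to a collection of unsolved problems of control theory.

Komenda and Masopust~\cite{KM15} obtain coobservability by enlarging the sets of locally observable events. Their communication is static, in that an event is reported at all its occurrences or at none. There are finitely many choices, and finding a smallest extension is NP-hard~\cite{KMvS15}. They name dynamic observations as a direction for further work. A dynamic policy decides about every occurrence separately, using everything the sender has seen so far.

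The search for a minimal dynamic policy is known as the {\em minimal communication problem}; see the survey of Sears and Rudie~\cite{SR16}. Its main difficulty is a lack of monotonicity, since an additional message can make two behaviors look alike. There are algorithms for policies whose memory is tied to given automata~\cite{LRL07,RLL03}, and for plants with no cycles other than self-loops~\cite{WLL08a,WLL08b}. Ricker~\cite{Ricker08} studied the asymptotic amount of communication. For the related problem of sensor activation, Yin and Lafortune~\cite{YL18} removed such restrictions. They compute, for a plant with arbitrary cycles, a finite-state decentralized policy that is minimal among all policies. To our knowledge, it has been open whether this is possible for communication.

In this paper, we show that it is not, for the reason that the desired object need not exist. We construct a plant with two supervisors for which {\em no minimal policy is computable}, although a finite-state policy achieves the specification (Theorem~\ref{main}). For one-way communication, there is a plant for which every computable policy has to report every occurrence of every event of the sender, while a noncomputable policy reports an arbitrarily small fraction of them (Theorem~\ref{oneway}). Consequently, minimality cannot be verified, the existence of a finite-state minimal policy is undecidable, and the optimal message rate cannot be approximated (Corollary~\ref{cor}). The two supervisors have incomparable observations, and this is essential. If one supervisor observes all observable events, then a finite-state minimal policy can be computed for any number of supervisors (Theorem~\ref{nested}).

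Earlier undecidability results in decentralized control concern the existence of a solution. They apply to nonblocking control~\cite{Th05,Tr04a}, to communication with unbounded delay~\cite{Tr04b}, and, as recently shown by Yin~\cite{Yin26}, to the exclusive-or fusion rule. In our setting, existence is easy to decide. Like Yin, we let two agents observe two successive words of a rewriting process, and like Barcel\'o, Figueira and Morvan~\cite{BFM23}, we use two-colorings of configuration graphs. These devices do not suffice here, because a supervisor can avoid a hard coloring problem by sending other messages, and the resulting policy may well be minimal. The new part of the proof is a construction in which every such policy can be improved.

The closest work to our positive result is that of Liu et al.~\cite{Liu23}, who synthesize finite-state transmission policies for a fully informed sensor and one receiver. Our proof also works with state estimates, and it treats several receivers one at a time in the manner of Yin and Lafortune~\cite{YL18}. We include it to show where the boundary lies.

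\section{Preliminaries}
We use the standard notions of discrete-event systems~\cite{CL08}. The empty word is $\eps$, and $\overline{X}$ is the set of prefixes of words of a language $X$. A {\em generator\/} $G$ is a deterministic finite automaton with a partial transition function, and $L(G)$ is the prefix-closed language it generates.

\subsection{Decentralized Supervisory Control with Communication}
An {\em instance\/} consists of a generator $G$ over an alphabet $A$, a regular specification $K\subseteq L=L(G)$, and sets $A_{o,i},A_{c,i}\subseteq A$ of events observed and controlled by supervisor $i$, for $i=1,\ldots,n$. Let $A_o=\bigcup_i A_{o,i}$ and $A_c=\bigcup_i A_{c,i}$, and let $P_o$ be the projection onto $A_o^*$. Coobservability depends only on $\overline{K}$, so we take $K$ to be nonempty and prefix-closed.

We regard a word $se\in K$ with $e\in A$ as an {\em occurrence\/} of the event $e$. A {\em policy\/} is a family $\pi=(C_{ij})_{i\neq j}$ of sets
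\[
  C_{ij}\subseteq K\cap A^*(A_{o,i}\setminus A_{o,j})\,.
\]
The occurrences in $C_{ij}$ are {\em sent\/} from $i$ to $j$. The other occurrences of events of $A_{o,i}\setminus A_{o,j}$ are {\em suppressed}. Messages arrive without delay, so the observation of supervisor $j$ is given by $\theta_j(\eps)=\eps$ and
\[
  \theta_j(se)=\begin{cases}
    \theta_j(s)e & \text{if } e\in A_{o,j}\text{, or } se\in C_{ij}\text{ for some } i,\\
    \theta_j(s) & \text{otherwise.}
  \end{cases}
\]
The policy is {\em feasible\/} if senders act only on what they have seen: whenever $se,te\in K$ and $\theta_i(s)=\theta_i(t)$, we have $se\in C_{ij}$ if and only if $te\in C_{ij}$.

Let $s\in K$, $a\in A_c$ and $sa\in L\setminus K$. Supervisor $i$ {\em resolves\/} the pair $(s,a)$ if $a\in A_{c,i}$ and there is no $t$ with $ta\in K$ and $\theta_i(t)=\theta_i(s)$. The language $K$ is {\em coobservable\/} under $\pi$ if every such pair is resolved by some supervisor. A {\em solution\/} is a feasible policy under which $K$ is coobservable. Controllability does not depend on the policy and plays no further role.

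Policies are ordered by componentwise inclusion, and a solution is {\em minimal\/} if no solution is strictly below it. The {\em full\/} policy sends every occurrence that can be sent. A solution exists if and only if the full policy is a solution, and every solution lies above a minimal one (Lemma~\ref{aux} in the appendix). In a {\em one-way\/} instance, we have $n=2$ and admit only policies with $C_{21}=\emptyset$. Other instances with $n=2$ are called {\em two-way}.

A policy is {\em finite-state\/} if all $C_{ij}$ are regular, and {\em computable\/} if all $C_{ij}$ are recursive. Any policy that the supervisors can execute by algorithms is computable in this sense. The {\em rate\/} of a policy is
\[
  \limsup_{m\to\infty}\ \frac1m\,\max\{\text{number of messages sent along } s \mid s\in K,\ |s|\le m\}\,.
\]

Our negative results hold for a simple class of instances. We call an instance {\em partitioned\/} if $n=2$, the alphabet $A$ is the disjoint union of $A_{o,1}$ and $A_{o,2}$, and $A_{c,i}=A_{o,i}$ for $i=1,2$. Every specification of such an instance is controllable.

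\section{Main Idea of the Approach}
It is convenient to state directly which words a supervisor has to tell apart, as in the state disambiguation problem~\cite{WLL08a}. Let $K_0$ be a prefix-closed regular language over a disjoint union $E_1\cup E_2\cup\{\#\}$, where supervisor $i$ observes $E_i\cup\{\#\}$. A {\em requirement\/} says that supervisor $j$ must {\em distinguish\/} two disjoint regular sets $U,U'\subseteq K_0$, that is, $\theta_j(U)\cap\theta_j(U')=\emptyset$.

\begin{lemma}\label{encode}
  From $K_0$ and finitely many requirements, one can construct a partitioned instance with the following property. A feasible policy is a solution if and only if it sends every occurrence of $\#$ and its restriction to $K_0$ meets the requirements.
\end{lemma}
\begin{proof}
  Make $\#$ an event of supervisor~1 only, and add the requirement that supervisor~2 distinguish the words with an even number of $\#$ from those with an odd number. This requirement holds exactly if every $\#$ is sent, and then the observations are the same as before.

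  Suppose that the $k$th requirement asks supervisor $j_k$ to distinguish $U_k$ from $U_k'$. Introduce a new {\em test event\/} $t_k$, observed and controlled by $j_k$ only, and put
  \[
    K=K_0\cup\bigcup_k U_kt_k\,,\qquad L=K\cup\bigcup_k U'_kt_k\,.
  \]
  The pairs to be resolved are $(s,t_k)$ with $s\in U'_k$. Such a pair is resolved exactly if $\theta_{j_k}(s)\notin\theta_{j_k}(U_k)$.
\end{proof}

A test event ends the run. Sending it has no effect, except that it adds at most one message to a word. We therefore work on $K_0$, and identify a policy on $K_0$ with the policy that in addition sends every $\#$ and no test event. This identification respects minimality, regularity and computability. When we compute rates, we count $\#$ as a message.

The next example shows that one suppressed occurrence can force the suppression of a later one.

\begin{example}\label{ex1}
  Let $K_0=\overline{\{c,ac\}}$ with $a,c\in E_1$. Supervisor~2 must distinguish $\{c\}$ from $\{\eps,ac\}$. Then the occurrence $c$ has to be sent. The solutions are $\{c\}$, $\{c,a\}$ and $\{c,a,ac\}$. The policy $\{c,ac\}$ is not a solution, because it gives $\theta_2(ac)=\theta_2(c)$. Thus, if $a$ is suppressed, the following $c$ must be suppressed too.\qed
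\end{example}

We use this effect to force a coloring problem on the supervisors. Let $\Sigma^{(1)}$ and $\Sigma^{(2)}$ be disjoint copies of an alphabet $\Sigma$, and let $x^{(i)}$ be the copy of a word $x$. The word $\langle x,y\rangle$ takes letters alternately from $x^{(1)}$ and $y^{(2)}$, starting with $x^{(1)}$, and ends with the rest of the longer word.

A {\em regular map\/} is a map $\varphi\colon V\to V$ without fixed points, where $V\subseteq\Sigma^+$ is an infinite regular language and $\{\langle\varphi(y),y\rangle\mid y\in V\}$ is regular. A {\em coloring\/} of $\varphi$ is a map $\gamma\colon V\to\{0,1\}$ with $\gamma(\varphi(y))\neq\gamma(y)$ for all $y\in V$. It is {\em regular\/} if $\gamma^{-1}(1)$ is regular. The following lemma is proved in the appendix by standard arguments.

\begin{lemma}\label{machines}
  From a Turing machine $T$, one can construct regular maps $\varphi_T$ and $\psi_T$ such that
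  \begin{enumerate}
    \item if $T$ halts on the empty input, then $\varphi_T$ has no coloring, and otherwise $\varphi_T$ has a coloring but no computable one;
    \item $\psi_T$ has a regular coloring if and only if $T$ halts on the empty input.
  \end{enumerate}
\end{lemma}

Suppose that supervisor~2 sees a word $y$, that supervisor~1 sees either $y$ or $\varphi(y)$, and that supervisor~2 has to learn which is the case. If supervisor~1 keeps its word to itself and conveys a single bit, then this bit is a coloring. This alone says nothing about minimality. Supervisor~1 could spell out its word and save the bit, and the two policies would be incomparable.

We therefore repeat the exchange in infinitely many rounds and chain the events as in Example~\ref{ex1}. One suppressed event then forces supervisor~1 to suppress the letters of all later words. The only way to avoid the coloring problem is to send everything, and this policy is strictly above the one that uses a coloring.

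With two-way communication there is another escape. Supervisor~2 can send $y$, after which supervisor~1 knows the answer. We give supervisor~2 a chain and a bit of its own. In a computable solution, one of the supervisors then has to send everything on some part of the plant, and a coloring allows us to remove messages there.

\section{Nested Observations and Communication}
We first settle the case of a fully informed sender, starting with one receiver. Let $H$ be a generator over $A_o$ with state set $Q$, initial state $q_0$ and transition function $\delta$. The sender sees all events and the receiver sees $A_r\subseteq A_o$. A policy is now any set $C\subseteq L(H)\cap A_o^*(A_o\setminus A_r)$, and $\theta$ denotes the observation of the receiver. We are given a family of {\em safe\/} subsets of $Q$, closed under taking subsets. A policy is {\em valid\/} if all its {\em estimates\/} $\{\delta(q_0,s)\mid\theta(s)=w\}$ are safe.

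\begin{lemma}\label{onereceiver}
  If a valid policy exists, then one can compute a policy that is minimal among all valid policies and is recognized by an automaton with at most $|Q|2^{|Q|}$ states.
\end{lemma}
\begin{proof}
  For $X\subseteq Q$, let $\nx(X,e)=\delta(X,e)$ if $e\in A_r$, and $\nx(X,e)=\delta(X,e)\setminus X$ otherwise. A family of safe sets is {\em closed\/} if, for each member $X$ and each event $e$, some member contains $\nx(X,e)$. Closed families are preserved by unions, so there is a greatest one, $\mathcal W$. It is computed by repeatedly removing offending sets.

  The estimates $Y_w$ of any valid policy form a closed family, since $\nx(Y_w,e)\subseteq Y_{we}$. Indeed, an event that leads out of $Y_w$ must be seen by the receiver. In particular, some member of $\mathcal W$ contains $q_0$.

  Call $X$ an {\em $I$-region\/} if $I\subseteq X$ and every state of $X$ is reachable from $I$ by a path inside $X$ labeled by events of $A_o\setminus A_r$. Let $I\subseteq X\in\mathcal W$, and let $X'$ consist of the states reachable from $I$ by such paths inside $X$. Then $X'$ is an $I$-region and $\nx(X',e)\subseteq\nx(X,e)$ for all $e$, so $X'\in\mathcal W$. Hence, for each $I$ contained in a member of $\mathcal W$, we can choose an inclusion-maximal $I$-region $\mu(I)$ in $\mathcal W$. Put
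  \[
    I_\eps=\{q_0\},\qquad X_w=\mu(I_w),\qquad I_{we}=\nx(X_w,e)\,.
  \]

  Define $C$ as follows. After a word $s$ with $\theta(s)=w$, an event $e\notin A_r$ is sent if and only if $\delta(q_0,se)\notin X_w$. By induction on $w$, the words with observation $w$ that are empty or end with an event seen by the receiver reach exactly the states of $I_w$, and the estimate of $w$ is $X_w$. Thus $C$ is valid. It is recognized by an automaton that keeps track of the pair $(\delta(q_0,s),X_{\theta(s)})$.

  Suppose that $C'\subsetneq C$ is valid, with observation $\theta'$ and estimates $Y_w$. Choose $se\in C\setminus C'$ such that $w=\theta(s)$ is as short as possible. If $\theta(t)\neq\theta'(t)$, then $t$ has a shortest prefix $t'e'$ in $C\setminus C'$. For this prefix, $\theta'(t')=\theta(t')$ has length at least $|w|$. We draw two conclusions.

  First, $\theta(t)=w$ implies $\theta'(t)=w$, since otherwise $|\theta(t)|>|\theta(t')|\ge|w|$. Hence $X_w\subseteq Y_w$. Moreover, $\theta'(se)=w$, and so $\delta(q_0,se)\in Y_w\setminus X_w$.

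  Second, let $\theta'(t)=w$, where $t$ is empty or ends with an event seen under $C'$. Then $\theta(t)=w$, since otherwise $t'e'$ is a proper prefix of $t$ and $|\theta'(t)|>|\theta'(t')|\ge|w|$. Hence $\delta(q_0,t)\in I_w$.

  It follows that $Y_w$ is an $I_w$-region. It belongs to $\mathcal W$ and strictly contains $X_w$, which contradicts the choice of $\mu(I_w)$.
\end{proof}

\begin{theorem}\label{nested}
  Let $n$ be arbitrary and $A_{o,1}=A_o$. If a solution exists, then one can compute a finite-state solution that is minimal among all solutions.
\end{theorem}
\begin{proof}
  We let only supervisor~1 send, and every policy below such a policy has the same form. It is feasible exactly if its decisions depend only on the projection $P_o$, so we regard each $C_{1j}$ as a subset of $P_o(K)$. Initially, all $C_{1j}$ are full. Then $\theta_j=P_o$ for all $j$, and this is a solution by Lemma~\ref{aux}.

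  For $j=2,\ldots,n$, we replace $C_{1j}$ as follows. For $a\in A_c$, let $U_a=\{t\mid ta\in K\}$, and let $U'_a$ be the set of all $s\in K$ such that $sa\in L\setminus K$ and no supervisor $k\neq j$ resolves $(s,a)$. These sets are effectively regular, because the current observations are computed by finite transducers. They do not depend on $C_{1j}$, and $U'_a=\emptyset$ unless $a\in A_{c,j}$. A new set $C_{1j}$ gives a solution exactly if $\theta_j(U_a)\cap\theta_j(U'_a)=\emptyset$ for all $a$.

  Take a generator $H$ for $P_o(K)$ whose states determine membership in all the sets $P_o(U_a)$ and $P_o(U'_a)$. Call a set of states safe if, for no $a$, it contains both a state of $P_o(U_a)$ and a state of $P_o(U'_a)$. Lemma~\ref{onereceiver} with $A_r=A_{o,j}$ gives a regular set $C_{1j}$ that is minimal for the current values of the other components.

  Suppose that a solution $(C'_{1k})_k$ is strictly below the final one, and let $j$ be the least index at which they differ. Making $C'_{1k}$ full for all $k>j$ preserves coobservability, since every observation is a function of $P_o$. This contradicts the minimality of $C_{1j}$ in step $j$.
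\end{proof}

\section{Noncomputability of Minimal Solutions}
For two supervisors, Theorem~\ref{nested} applies whenever one observable alphabet contains the other. We now turn to incomparable alphabets.

\subsection{Main Result}
\begin{theorem}\label{main}
  From a Turing machine $T$ and an integer $\ell\ge1$, one can construct a partitioned two-way instance and a finite-state solution $\pi^*$ with the following properties.
  \begin{enumerate}
    \item If $T$ halts, then $\pi^*$ is minimal, and every solution has rate at least $1/2$.
    \item If $T$ does not halt, then no minimal solution is computable. Every computable solution has rate at least $1/2$, whereas some solution has rate at most $3/\ell$.
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{oneway}
  From a Turing machine $T$ and an integer $\ell\ge1$, one can construct a partitioned one-way instance with the following properties.
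  \begin{enumerate}
    \item If $T$ halts, then the full policy is the only solution.
    \item If $T$ does not halt, then the full policy is the only computable solution, but it is not minimal. Some solution has rate at most $3/\ell$.
  \end{enumerate}
  In both cases, the full policy has rate at least $1/2$.
\end{theorem}

Both theorems follow by applying the next proposition to the map $\varphi_T$ of Lemma~\ref{machines}. We say that a policy $\pi$ {\em yields a coloring\/} if there is a coloring that is computable with $\pi$ as an oracle, and that is regular if $\pi$ is finite-state.

\begin{proposition}\label{reduction}
  From a regular map $\varphi$ and an integer $\ell\ge1$, one can construct a partitioned two-way instance with a finite-state solution $\pi^*$, and a partitioned one-way instance for which the full policy is a solution, such that the following holds.
  \begin{enumerate}
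    \item[(a)] In both instances, every coloring gives a solution that is not full and has rate at most $3/\ell$. It is finite-state if the coloring is regular.
    \item[(b)] In both instances, every solution of rate less than $1/2$ yields a coloring.
    \item[(c)] In the one-way instance, every solution other than the full policy yields a coloring.
    \item[(d)] In the two-way instance, if $\varphi$ has no coloring, then $\pi^*$ is minimal.
    \item[(e)] In the two-way instance, if $\varphi$ has a coloring, then every minimal solution yields a coloring.
  \end{enumerate}
\end{proposition}

The next four subsections prove the proposition.

\subsection{Construction of the Language $K_0$}
Let $\varphi\colon V\to V$ with $V\subseteq\Sigma^+$, and put
\[
  E_1=\Sigma^{(1)}\cup\{\flat,c_1,d,g_1\},\qquad E_2=\Sigma^{(2)}\cup\{c_2,g_2\}\,.
\]
An element of $E_i$ is an {\em $i$-event}. The events $g_1$ and $g_2$ are {\em flags}, and the other $i$-events are {\em data events}. The events $c_1$, $c_2$ and $d$ are {\em signals}, and the other $i$-events, including the flags, are {\em plain}. Let $h$ be the morphism that maps each data event $e\in E_i$ to $eg_i$.

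For $y\in V$, the {\em rounds\/} with {\em outcomes\/} 0 and 1 are
\[
  r(y,0)=h\bigl(\flat^\ell\,\langle y,y\rangle\,c_1c_2d\bigr)\,\#\,,\qquad
  r(y,1)=h\bigl(\flat^\ell\,\langle \varphi(y),y\rangle\,c_1c_2d\bigr)\,\#\,.
\]
Let $R_b$ be the set of rounds with outcome $b$, and let $R=R_0\cup R_1$. The sets $R_0$ and $R_1$ are regular and disjoint.

We add words in which events are missing. They play the role of the word $c$ in Example~\ref{ex1}. Consider a word $vezf$, where $e$ is an $i$-event, $f$ is a plain $i$-event, and $z$ contains no plain $i$-event. The word $vzf$ is called an {\em $i$-cut\/} of it. Let $\cut_i(X)$ be the set of $i$-cuts of words of $X$; this operation preserves regularity. Define
\begin{align*}
  B&=\bigl(\cut_2(\overline{R^*})\,\#\bigr)^*, \qquad M=\overline{BR^*},\\
  J&=\bigl\{\,s\;h(\flat^\ell\langle y,y\rangle c_1c_2)\;\#\;h(y'^{(2)})\,c_1 \bigm| s\in BR^*,\ y,y'\in V\,\bigr\},\\
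  K_0&=\overline{M\cup\cut_1(M)\cup J}\,.
\end{align*}
Thus the plant starts a new round after a 2-cut, but stops after a 1-cut. A word of $J$ arises from $s\,r(y,0)\,r(y',b)$ by stopping at the last $c_1$ and deleting all 1-events from the preceding $d$ up to, but not including, this $c_1$.

A {\em period\/} of a word is a maximal factor without $\#$. The last period is the possibly empty part after the last $\#$.

Each supervisor can tell from its own events that one of them is missing. Supervisor $i$ expects data events and flags to alternate among the $i$-events, starting with a data event. An $i$-event that violates this pattern is {\em exceptional}, and so are the next $i$-events until an exceptional plain event has occurred. After that, the supervisor starts afresh. In addition, $c_1$ is exceptional if the two preceding 1-events are $c_1g_1$.

An exceptional plain $i$-event is an {\em $i$-alarm}. An occurrence is {\em obligatory\/} if it is exceptional, or if it is an occurrence of $d$ whose period begins with $h(\flat^\ell\langle\varphi(y),y\rangle c_1)$ for some $y\in V$. All these notions define regular sets of occurrences.

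\begin{example}
  Let $\ell=1$, and let $y=a$ be a single letter. Then
  \[
    r(y,0)=\flat\,g_1\,a^{(1)}g_1\,a^{(2)}g_2\,c_1g_1\,c_2g_2\,d\,g_1\,\#\,.
  \]
  Omitting the first flag gives the 1-cut $\flat\,a^{(1)}$, which ends with a 1-alarm. Omitting the flag after $c_1$ gives a 1-cut ending with $c_1c_2g_2\,d\,g_1$, where $d$ is exceptional and $g_1$ is an alarm. Omitting the flag after $c_2$ gives a 2-cut that extends to the first 2-event of the next round.\qed
\end{example}

\begin{lemma}\label{structure}
  The language $K_0$ has the following properties.
  \begin{enumerate}
    \item An occurrence of a 1-event is exceptional if and only if it is not in $M$. The exceptional 2-events of a word of $M$ are the 2-events in the parts $zf$ of its 2-cuts. In particular, a nonexceptional occurrence of a 2-event in $M$ lies in $B\,\overline{R^*}$.
    \item Nothing follows a 1-alarm, and only $\#$ can follow a 2-alarm. No signal occurs twice in a period. In a word of $M$, every $\#$ comes immediately after a 2-alarm or after $dg_1$, and the period before it begins with $h(\flat^\ell)$.
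    \item The 1-events that precede a nonexceptional $c_1$ in its period form a word $h(\flat^\ell x^{(1)})$ with $x\in V$. The 2-events that precede a nonexceptional $c_2$ in its period form a word $h(y^{(2)})$ with $y\in V$. The period of a nonexceptional $d$ agrees up to $d$ with a round, except that the flag after $c_2$ may be missing, and its $c_2$ is not exceptional.
    \item Let $se\in K_0\setminus M$ with $e\in E_2$. Then there is a word $s'e\in M$ such that $s$ arises from $s'$ by deleting all 1-events from some position on, and none of the deleted occurrences is obligatory. If $e=c_2$, then $s'=sg_1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In a word of $\overline{R^*}$, the data events and flags of each supervisor alternate. If an $i$-event is omitted, the next $i$-event violates the alternation, and $f$ is the first plain $i$-event from there on. A 2-cut neither separates a data event of $E_1$ from its flag nor affects the prefix $h(\flat^\ell)$ of a period. Hence the 1-events alternate throughout $M$, and a $\flat$ separates any two events $c_1$. In a word of $J$, the only 1-event after the first deletion is the final $c_1$, which is exceptional. Passing from $M$ to $\cut_1(M)$ or $J$ only deletes 1-events and truncates the word, and so it does not change which 2-events are exceptional. This gives items 1 and 2, and the first two claims of item 3.

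  A nonexceptional $d$ lies in $M$. Suppose that it is in the part $z$ of a 2-cut. The last 2-event before $d$ in its round is the flag after $c_2$. This flag is plain and cannot belong to $z$, so it is the omitted event. This completes item 3.

  In item 4, the word $se$ is a prefix of a 1-cut or of a word of $J$, and $e$ comes after the first deletion. For $J$, the deleted events are plain events and the $d$ of a round with outcome 0, and no $c_2$ follows them. For a 1-cut $vzf$, the part $z$ contains $e$. In $M$, a data event of $E_1$ is immediately followed by $g_1$. Therefore, the omitted event is $g_1$, and a 1-event in $z$ can only be the last event of $z$. Reinserting the omitted flag gives $s'$. Finally, every $c_2$ in $M$ is immediately preceded by $g_1$, which cannot belong to $z$. Thus $s'=sg_1$ if $e=c_2$.
\end{proof}

We call the words $x$ and $y$ of item 3 the {\em 1-name\/} and the {\em 2-name\/} of the period. For a signal $e$, let $F_e$ be the set of all $s$ such that $se\in K_0$ is obligatory. With $\{i,j\}=\{1,2\}$, the requirements are as follows.
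\begin{enumerate}
  \item[(R1)] Supervisor $j$ distinguishes the words that end with an $i$-alarm from all other words of $K_0$.
  \item[(R2)] For every signal $e\in E_i$, supervisor $j$ distinguishes $F_e$ from $F_ee$.
  \item[(R3)] Supervisor 2 distinguishes $J$ from $M$.
  \item[(R4)] Supervisor 2 distinguishes $BR^*R_0$ from $BR^*R_1$.
\end{enumerate}
In each requirement, the two sets are regular and disjoint. The two-way instance is obtained by Lemma~\ref{encode} from all the requirements. The one-way instance is obtained by leaving out (R1) and (R2) for $i=2$. Its full policy is a solution, because supervisor~2 then sees everything.

\subsection{Conditions Satisfied by All Solutions}
The next two lemmas apply to both instances, except that in the one-way instance item~1 below concerns only 1-events. In that instance, all 2-events are suppressed.

\begin{lemma}\label{chain}
  Every solution has the following properties.
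  \begin{enumerate}
    \item All obligatory occurrences are sent.
    \item If a 1-event is suppressed in a word of $M$, then so are all later plain 1-events of this word. If $u\in B$, $w\in\overline{R^*}$, and a 2-event of $w$ is suppressed in $uw$, then so are all later plain 2-events of $w$.
    \item Let $s\in BR^*$ and $r,r'\in R$. If the event $d$ of $r$ is suppressed in $srr'$, then so is the event $c_1$ of $r'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If an occurrence $se$ of an $i$-event is suppressed, then $\theta_j(se)=\theta_j(s)$. For an obligatory signal, this violates (R2). For an alarm, it violates (R1), since $s$ does not end with an alarm by Lemma~\ref{structure}(2).

  For item 2, suppose that a plain $i$-event is sent after a suppressed $i$-event, where both lie in $w$ if $i=2$. Let $f$ be the first such plain event, and let $e$ be the last suppressed $i$-event before it. Write the word up to $f$ as $vezf$. Every $i$-event of $z$ is sent by the choice of $e$, and hence none of them is plain by the choice of $f$. Therefore, $vzf$ is an $i$-cut and belongs to $K_0$. In this word, the $i$-events of $zf$ are exceptional, and so they are sent too. It follows that $\theta_j(vezf)=\theta_j(vzf)$. The word $vzf$ ends with an $i$-alarm and $vezf$ does not, which violates (R1).

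  In item 3, the round $r$ has outcome 0 by item 1, and all plain 1-events after its $d$ are suppressed by item 2. Suppose that the event $c_1$ of $r'$ is sent. Then the prefix of $srr'$ ending with this event has the same observation $\theta_2$ as the corresponding word of $J$, whose final $c_1$ is obligatory. This violates (R3).
\end{proof}

We now show that the two supervisors cannot both save messages without solving the coloring problem.

\begin{lemma}\label{hard}
  Let $\pi$ be a solution, $u\in B$ and $w\in\overline{R^*}$. If $\pi$ suppresses a 1-event of $uw$ and a 2-event of its part $w$, then $\pi$ yields a coloring.
\end{lemma}
\begin{proof}
  Extend $w$ to a word of $R^*$, and let $s=uw$. By Lemma~\ref{chain}(2), all plain events in rounds appended to $s$ are suppressed. We distinguish two cases.

  Assume first that the last $d$ of $sr$ is sent for every $r\in R$. In a round with 1-name $x$, the observation of supervisor~1 before $c_1$ is $\theta_1(s)\,h(\flat^\ell x^{(1)})$. By feasibility, the decision to send $c_1$ depends only on $x$. Denote it by $\alpha(x)\in\{0,1\}$, where 1 means that the event is sent. For a round $r$ with names $x$ and $y$,
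  \[
    \theta_2(sr)=\theta_2(s)\;h(y^{(2)})\;c_1^{\alpha(x)}\;c_2g_2\,d\,\#\,.
  \]
  Requirement (R4) for $r(y,0)$ and $r(y,1)$ gives $\alpha(y)\neq\alpha(\varphi(y))$. Hence $\alpha$ is a coloring.

  Otherwise, the last $d$ of $s'=sr$ is suppressed for some $r\in R$. By Lemma~\ref{chain}(3), the last $c_1$ of $s'r(y,b)$ is suppressed for all $y$ and $b$. The last $d$ of $s'r(y,1)$ is obligatory, and so (R4) implies that the last $d$ of $s'r(y,0)$ is suppressed.

  In the round $r(y,b)$ after $s'$, the observation of supervisor~2 before $c_2$ is $\theta_2(s')\,h(y^{(2)})$. The decision to send $c_2$ is therefore a function $\beta(y)$. If the 1-name is $x$, the observation of supervisor~1 before $d$ is
  \[
    \theta_1(s')\;h(\flat^\ell x^{(1)}c_1)\;c_2^{\beta(y)}\,.
  \]
  For $x=\varphi(y)$, the rounds $r(y,1)$ and $r(x,0)$ have the same 1-name, but $d$ is sent only in the former. By feasibility, $\beta(y)\neq\beta(x)$. Hence $\beta$ is a coloring.

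  The value $\alpha(y)$ is the answer to the query whether $s\,h(\flat^\ell\langle y,y\rangle)\,c_1\in C_{12}$. The value $\beta(y)$ is the answer to the query whether $s'h(\flat^\ell\langle y,y\rangle c_1)\,c_2\in C_{21}$. Thus the coloring is computable from $\pi$. It is regular if $\pi$ is finite-state, because regular languages are closed under quotients and inverse morphisms.
\end{proof}

\subsection{Construction of Smaller Solutions}
We define three policies for the two-way instance. The last two depend on a coloring $\gamma$, and $x$ and $y$ denote the names of the current period.
\begin{itemize}
  \item In $\pi^*$, supervisor~1 sends exactly its obligatory occurrences, and supervisor~2 sends everything.
  \item In $\pi_1$, both supervisors send their exceptional occurrences. In addition, supervisor~1 sends every $d$, and it sends a nonexceptional $c_1$ if $\gamma(x)=1$.
  \item In $\pi_2$, both supervisors send their obligatory occurrences. In addition, supervisor~2 sends a nonexceptional $c_2$ if $\gamma(y)=1$.
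\end{itemize}
The policy $\pi^*$ is finite-state, and it is feasible because supervisor~1 sees everything. The policy $\pi_1$ is feasible because every decision depends only on the sender's own events and on $\#$.

The same is true of $\pi_2$, except for a nonexceptional $d$. By Lemma~\ref{structure}(3), supervisor~1 then knows $\gamma(y)$ from whether it has received $c_2$ in the current period. The occurrence is obligatory exactly if $x=\varphi(y)$, that is, exactly if $\gamma(x)\neq\gamma(y)$. Hence every decision of $\pi_2$ is determined by the sender's own events and its observation of the current period.

\begin{lemma}\label{local}
  Fix $i$, and consider the words of $K_0$ in whose last period supervisor $i$ sends all its obligatory occurrences and no plain events other than alarms. No two such words violate (R1) or (R2) for this $i$.
\end{lemma}
\begin{proof}
  Let $s$ be such a word. If $s$ ends with an $i$-alarm, then $\theta_j(s)$ ends with a plain $i$-event. Conversely, a plain $i$-event at the end of $\theta_j(s)$ comes from the last period, because $\#$ is seen. It is thus an alarm, and by Lemma~\ref{structure}(2) it is the last event of $s$. This proves (R1).

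  If $s\in F_ee$, then $\theta_j(s)$ ends with $e$. If $s\in F_e$, then the last period of $s$ does not contain $e$, and $\theta_j(s)$ does not end with $e$. This proves (R2).
\end{proof}

\begin{lemma}\label{solutions}
  The policies $\pi^*$ and $\pi_1$ are solutions.
\end{lemma}
\begin{proof}
  Under $\pi^*$, the requirements for supervisor~1 hold since it sees everything, and (R1) and (R2) for $i=1$ follow from Lemma~\ref{local}. The observation $\theta_2$ of a word of $J$ ends with $c_1$, whereas no $c_1$ is sent in $M$. This gives (R3). In a round, $d$ is sent exactly if the outcome is 1, which gives (R4).

  Under $\pi_1$, Lemma~\ref{local} gives (R1) and (R2). In a round, supervisor~2 observes $y$ and the bit $\gamma(x)$, and these determine the outcome. This gives (R4). In the observation $\theta_2$ of a word of $M$, every $\#$ comes immediately after $d$ or after a 2-alarm. In that of a word of $J$, the last $\#$ comes immediately after a nonexceptional $g_2$. Since supervisor~2 recognizes its alarms from its own events, (R3) holds.
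\end{proof}

We also need to pass from an arbitrary solution $\pi$ to $\pi_2$ in the middle of a run. The switch must happen at a moment that both supervisors recognize. Let $\pub(s)$ be the subsequence of $s$ formed by the events $\#$ and the events sent by $\pi$. Fix a word $o$ ending with $\#$, and let
\[
  X=\{s\in K_0\mid s\text{ ends with }\#\text{ and }\pub(s)=o\}\,.
\]
A word is {\em late\/} if it has a prefix, not necessarily proper, in $X$. The policy $\pi[o]$ treats an occurrence $se$ as $\pi_2$ does if $s$ is late, and as $\pi$ does otherwise.

\begin{lemma}\label{switch}
  The policy $\pi[o]$ is a solution.
\end{lemma}
\begin{proof}
  Let $\theta_i$ and $\theta'_i$ be the observations under $\pi$ and $\pi[o]$, respectively. The word $\pub(s)$ is a function of $\theta_i(s)$. Indeed, the events of $\theta_i(s)$ outside $E_i$ all belong to $\pub(s)$, and by feasibility the preceding observation determines whether an $i$-event is sent. Hence $s\in X$ if and only if $\theta_i(s)\in\theta_i(X)$.

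  The two observations agree on $X$ and on all words that are not late. Therefore, $s$ is late if and only if $\theta'_i(s)$ has a prefix in $\theta_i(X)$. Two words with the same observation $\theta'_i$ are thus both late or both not late. For pairs that are not late, feasibility and the requirements are inherited from $\pi$.

  The last period of a late word is treated according to $\pi_2$. For pairs of late words, this gives feasibility, and Lemma~\ref{local} gives (R1) and (R2). The observation $\theta'_2$ of a late word of $J$ ends with $c_1$, and that of a late word of $M$ does not. This gives (R3).

  For (R4), take two late words that end with a round and have the same observation $\theta'_2$. They contain the same number of $\#$. If this is the number of $\#$ in $o$, then both words are in $X$, and (R4) for $\pi$ applies. Otherwise, both final rounds are treated according to $\pi_2$, and $d$ is sent in them exactly if the outcome is 1. In either case, the outcomes are equal.
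\end{proof}

\subsection{Proof of Proposition~\ref{reduction}}
\begin{proof}
  (a) We use $\pi_1$. In the one-way instance we delete its component $C_{21}$, which changes neither $\theta_2$ nor the decisions of supervisor~1. The policy is finite-state if $\gamma$ is regular, and it suppresses the first $\flat$. A period together with its closing $\#$ carries at most five messages, namely $c_1$, $c_2$, $d$, one alarm and $\#$. Every period but the last has at least $2\ell$ events. Hence the rate is at most $5/(2\ell)\le3/\ell$.

  (b) Suppose that a solution does not yield a coloring, and let $r=r(y,0)$. By Lemma~\ref{hard}, one of the supervisors sends all its events in the word $r^k$. The round $r$ has $2\ell+4|y|+7$ events, of which each supervisor owns at least $2|y|+2$. The rate is thus at least $(2|y|+2)/(2\ell+4|y|+7)$. Since $V$ is infinite, it is at least $1/2$.

  (c) A one-way solution that is not full suppresses an occurrence of a 1-event. This occurrence is in $M$ by Lemmas~\ref{structure}(1) and~\ref{chain}(1). Extend it to a word of $BR^*$, append a round, and apply Lemma~\ref{hard}.

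  (d) Suppose that a solution $\pi$ is strictly below $\pi^*$. By Lemma~\ref{chain}(1), supervisor~1 sends exactly its obligatory occurrences under $\pi$. Hence $\pi$ suppresses an occurrence $se$ of a 2-event. We may assume that $se\in M$. Indeed, if it is not, the word $s'e\in M$ of Lemma~\ref{structure}(4) satisfies $\theta_2(s')=\theta_2(s)$, and so it is suppressed as well. The occurrence $se$ is not exceptional, so it lies in $B\,\overline{R^*}$. Its first event $\flat$ is suppressed too. By Lemma~\ref{hard}, the map $\varphi$ has a coloring.

  (e) Let $\gamma$ be a coloring, and let $\pi$ be a solution that does not yield a coloring. We construct a solution strictly below $\pi$.

  Assume first that $\pi$ sends every occurrence of a 1-event in $M$. The other occurrences of 1-events are exceptional, so $C_{12}$ is full. Moreover, $C_{21}$ contains all exceptional occurrences of 2-events. Hence $\pi_1$ is strictly below $\pi$.

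  Assume now that $\pi$ suppresses a 1-event in a word of $M$. Extend this word to a word of $BR^*$ and append one more round. Call the result $s_0$, and let $o=\pub(s_0)$. By Lemma~\ref{chain}(2), the part of $o$ between its last two symbols $\#$ contains no plain 1-event. The corresponding period of any word of $X\cap M$ begins with $\flat$. Consequently,
  \begin{equation}\label{eq1}
    \text{every late word of $M$ contains a 1-event suppressed by $\pi$.}
  \end{equation}
  By Lemmas~\ref{structure}(1) and~\ref{hard}, and because exceptional occurrences are always sent, it follows that
  \begin{equation}\label{eq2}
    \text{$\pi$ sends every occurrence $se\in M$ with $s$ late and $e\in E_2$.}
  \end{equation}

  We claim that $\pi[o]$ is below $\pi$. The two policies agree after words that are not late. After a late word, $\pi[o]$ sends only obligatory occurrences, which $\pi$ sends too, and occurrences of $c_2$. So let $s$ be late and $sc_2\in K_0$. If $sc_2\in M$, then $\pi$ sends it by~(\ref{eq2}). Otherwise, $sg_1c_2\in M$ by Lemma~\ref{structure}(4). The flag $g_1$ after $s$ is suppressed by~(\ref{eq1}) and Lemma~\ref{chain}(2), so that $\theta_2(sg_1)=\theta_2(s)$. Since $\pi$ sends $sg_1c_2$ by~(\ref{eq2}), feasibility implies that it sends $sc_2$. This proves the claim.

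  In a round appended to $s_0$, the plain 2-events are sent by $\pi$ according to~(\ref{eq2}), but not by $\pi[o]$. Thus $\pi[o]$ is strictly below $\pi$, and it is a solution by Lemma~\ref{switch}.
\end{proof}

\subsection{Complexity}
We collect the algorithmic consequences.

\begin{corollary}\label{cor}
  The following holds for partitioned instances that have a solution, both in the two-way and in the one-way case.
  \begin{enumerate}
    \item It is undecidable whether a given finite-state solution is minimal.
    \item It is undecidable whether there is a finite-state minimal solution, and whether there is a computable one.
    \item For no constant $\kappa\ge1$ is there an algorithm that approximates the infimum of the rates of all solutions within the factor $\kappa$. The same is true for the infimum over all finite-state solutions.
  \end{enumerate}
\end{corollary}
\begin{proof}
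  In Theorems~\ref{main} and~\ref{oneway}, the answer to each question of items 1 and 2 is positive exactly if $T$ halts. For item 3, take $\ell>6\kappa^2$. An approximation within the factor $\kappa$ then separates the values at least $1/2$ from the values at most $3/\ell$. For all solutions, this decides whether $T$ halts by the same two theorems. For finite-state solutions, apply Proposition~\ref{reduction}(a) and (b) to the map $\psi_T$ of Lemma~\ref{machines}. The infimum is at most $3/\ell$ if $T$ halts, and at least $1/2$ otherwise.
\end{proof}

For comparison, consider two supervisors with $A_{o,1}=A$. The product of generators for $K$ and $L$ can then serve as $H$ in the proof of Theorem~\ref{nested}. If it has $m$ states, we obtain a minimal solution with at most $m2^m$ states in time $2^{O(m)}|A|$. With more supervisors, each further receiver may cost another exponential in our construction.

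\section{Conclusion}
We have shown that minimal communication for decentralized supervisory control cannot be synthesized in general. With two supervisors and nested observations, a finite-state minimal solution is computable whenever a solution exists. With incomparable observations, all minimal solutions may be noncomputable. The counterexample uses only private events, and so it persists if unused shared or unobservable events, or supervisors that observe nothing, are added. A general synthesis method must therefore restrict the plant or the policies, as the existing methods do, or settle for less than minimality.

Our results concern the model in which a message is the name of an event that has just occurred, and the goal is coobservability or state disambiguation. They do not cover messages that carry state estimates~\cite{BL00}, or the more special goal of reporting a prescribed set of essential transitions~\cite{LRL07,RLL03}. We also leave open a full classification of the observation patterns of three or more supervisors.

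\appendix
\section{Proof of Lemma~\ref{machines}}
\begin{proof}
  All machines are deterministic and have one tape. We write a configuration as a word with two end markers and one state symbol. A step applies a rewriting rule whose two sides each contain one state symbol. Let $w_T$ be the initial configuration of $T$, and assume that it is not halting.

  In both constructions, $V$ consists of two symbols $\top$ and $\bot$ and of all words $0w$ and $1w$, where $w$ ranges over a regular set. Both maps exchange $\top$ and $\bot$, and send $0w$ to $1w$. The image of $1w$ is either a fixed word, selected by a regular condition on $w$, or arises by a bounded number of local replacements. A finite automaton with a bounded buffer can check this on $\langle\cdot,\cdot\rangle$, so the maps are regular.

  {\em The map $\varphi_T$.} Let $Z_0$ and $Z_1$ be disjoint recursively enumerable sets of integers that no recursive set separates~\cite{Rogers}. Let $T'$ be a machine that accepts the inputs from $Z_0$, rejects those from $Z_1$, and otherwise runs forever. We take the states of $T$ and $T'$ to be disjoint, and let $w$ range over the configurations of both. Put
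  \[
    \varphi_T(1w)=\begin{cases}
      0w' & \text{if $w$ has the successor $w'$,}\\
      \top & \text{if $w$ is an accepting configuration of $T'$,}\\
      \bot & \text{if $w$ is any other halting configuration of $T'$,}\\
      1w_T & \text{if $w$ is a halting configuration of $T$.}
    \end{cases}
  \]
  If $T$ halts, then $1w_T$ lies on a cycle of odd length, and there is no coloring.

  Suppose that $T$ does not halt. Let $\gamma(1w)=0$ if the computation from $w$ reaches an accepting configuration of $T'$ or a halting configuration of $T$, and let $\gamma(1w)=1$ otherwise. Put $\gamma(0w)=1-\gamma(1w)$, $\gamma(\top)=1$ and $\gamma(\bot)=0$. Since $\gamma(1w_T)=1$, this is a coloring.

  Any coloring gives the same color to $1w$ and $1w'$ if $w'$ is the successor of $w$. If $w_k$ is the initial configuration of $T'$ on input $k$, then $1w_k$ has the color of $\bot$ for $k\in Z_0$, and the color of $\top$ for $k\in Z_1$. Hence no coloring is computable.

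  {\em The map $\psi_T$.} We use the idea of Barcel\'o, Figueira and Morvan~\cite{BFM23} of following a reversible computation. Let $w$ range over the words $\diamond^k v\,u$, where $k\ge0$, $v$ is a configuration of $T$, and $u$ is a sequence of rules of $T$, written as new letters. If the rule $\rho$ leads from $v$ to $v'$, then $\diamond^{k+1}v'u\rho$ is the successor of $\diamond^kvu$. Because the rule is recorded, every word has at most one predecessor. Put
  \[
    \psi_T(1w)=\begin{cases}
      0w' & \text{if $w$ has the predecessor $w'$,}\\
      \top & \text{if $w=w_T$,}\\
      \bot & \text{otherwise.}
    \end{cases}
  \]
  Every chain of predecessors is finite. Up to exchanging the colors, there is thus exactly one coloring, and it has $\gamma(1w)=1$ precisely for the words $w$ reachable from $w_T$. If $T$ halts, there are finitely many such words, and the coloring is regular. Otherwise, they include a word $\diamond^kvu$ for every $k$, and all of them satisfy $k=|u|$. By the pumping lemma, they do not form a regular set.
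\end{proof}

\section{Auxiliary Results}
\begin{lemma}\label{aux}
  Under a feasible policy, each $\theta_j(s)$ is a function of $P_o(s)$. Hence a solution exists if and only if the full policy is a solution. Moreover, every solution lies above a minimal solution.
\end{lemma}
\begin{proof}
  We prove the first claim for all $j$ at once by induction on the length of $P_o(s)$. If two words give the same observations to all supervisors, then feasibility implies that the next observable event is sent in the same way after both. Under the full policy $\theta_j=P_o$, so a pair resolved under some feasible policy is also resolved under the full one.

  For the last claim, enumerate all decisions and view a policy as an infinite sequence of bits. A violation of feasibility or coobservability is witnessed by finitely many words, and it depends only on the decisions on their prefixes. The solutions below a given solution therefore form a nonempty closed subset of the Cantor space. Its lexicographically least element is a minimal solution. This argument also applies to one-way instances.
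\end{proof}

\end{document}
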